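\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{localass}[theorem]{Local Assumption}

\newcommand{\St}{\mathsf{St}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Funex}{\Fun^{2\text{-}\mathsf{ex}}}
\newcommand{\RFun}{\mathsf{RFun}}
\newcommand{\Map}{\mathsf{Map}}
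\renewcommand{\hom}{\mathsf{hom}}
\newcommand{\Mot}{\mathsf{Mot}}
\newcommand{\Mat}{\mathsf{Mat}}
\newcommand{\Perf}{\mathsf{Perf}}
\newcommand{\Chow}{\mathsf{Chow}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Kt}{\K^{(2)}}
\newcommand{\Km}{\K^{(2)}_{\mathrm{MGS}}}
\newcommand{\THH}{\mathsf{THH}}
\newcommand{\loc}{\mathsf{loc}}
\newcommand{\idem}{\mathsf{idem}}
\newcommand{\fin}{\mathsf{fin}}
\newcommand{\op}{\mathsf{op}}
\newcommand{\gp}{\mathsf{gp}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
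\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}

\title{Secondary algebraic K-theory as the initial motivic invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that secondary algebraic K-theory is initial among product-preserving functors from stable $(\infty,2)$-categories to spectra that invert motivic Morita equivalences and receive a map from the space of objects. It is therefore corepresentable, with no compactness hypothesis, in a category of 2-motives defined by a universal property, and the multiplicative secondary Dennis trace is unique. We also answer a question of Mazel-Gee--Stern: the universal 2-additive invariant does not corepresent secondary K-theory.

The main input is a rectification theorem, which identifies a localization of the category of stable $(\infty,2)$-categories with a category of categories enriched in localizing motives.
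\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Overview}

Algebraic K-theory is the initial additive invariant of stable categories that receives a map from the space of objects \cite{BGT13}. A trace map out of K-theory is therefore the same thing as a point of a single spectrum.

In this paper we prove the corresponding statement for \emph{secondary} algebraic K-theory (Theorem~\ref{B}). This goes beyond the corepresentability theorem of Mazel-Gee--Stern \cite{MGS} in two ways: it characterizes secondary K-theory among functors on stable 2-categories themselves, and it assumes no compactness. It rests on a description of stable 2-categories up to motivic equivalence (Theorem~\ref{A}). We also show that the most obvious candidate for such a universal property is false (Theorem~\ref{C}).

Throughout, ``category'' means $(\infty,1)$-category and ``2-category'' means $(\infty,2)$-category.

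\subsection{Background and motivation}

Secondary K-theory was introduced by To\"en--Vezzosi \cite{TV} as a K-theory of sheaves of categories. We study the version of Hoyois--Scherotzke--Sibilla \cite{HSS}, which is the K-theory of the noncommutative motives of such sheaves. Mazel-Gee--Stern extended it to a functor $\Km$ on the category $\St_2$ of \emph{stable 2-categories}, meaning categories that are enriched in stable categories and have finite direct sums. Their main result is the following.

\begin{theorem}[{\cite[Theorem C]{MGS}}]\label{mgs}
There is a functor $\cL_2$ from compact stable 2-categories to a stable category $\Mot_2$ such that
\[
\hom_{\Mot_2}(\cL_2\cX,\cL_2\cY)\simeq\Km(\Funex(\cX,\cY)).
\]
\end{theorem}

The category $\Mot_2$ is built in two steps, each of which lowers the categorical dimension by one. The composite $\cL_2$ is not known to have a universal property. To obtain a trace map from Theorem~\ref{mgs}, one must therefore first extend its target to $\Mot_2$, and the trace is only known to respect those symmetries of the target that extend as well. The issue of symmetries is raised for the secondary Dennis trace in \cite[Remark 0.4.1]{MGS}. There is a natural remedy: one can form the universal 2-additive invariant $\cL_2'\colon\St_2\to\Mot_2'$ (see Definition~\ref{locseq}). In \cite[Remark 3.4.5]{MGS} it is asked whether the hom-spectra of $\Mot_2'$ are again secondary K-theory spectra.

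Matsukawa \cite{Mat} has recently constructed universal additive invariants in every categorical dimension and computed their hom-objects recursively, assuming only that the source object is compact. In particular, this supplies a universal property for the category-valued secondary motives of \cite{MGS}. Those invariants lower the dimension by one. Our concern is the spectrum-valued invariant, which lowers it by two.

Our starting point is the theorem of Ramzi--Sosnilo--Winges \cite{RSW} that localizing motives form a Dwyer--Kan localization of idempotent-complete stable categories. We extend it to enriched categories. For enrichment in a monoidal model category, results of this kind are due to Lurie \cite[\S4.1.8]{HA} and Haugseng \cite{Hau}, and they rely on the analysis of cell attachments by Schwede--Shipley \cite{SS}. We adapt that analysis and use Cisinski's approximation theorem \cite{Cis} in place of a model structure.

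\subsection{Main results}

Applying connective K-theory to the hom-categories of $\cX\in\St_2$ gives a spectral category $\K_*\cX$. We put
\[
\Kt(\cX):=\K(\Perf(\K_*\cX)).
\]
This agrees with $\Km(\cX)$ whenever $\cX$ admits cotensors by the posets $[n]$ (Proposition~\ref{compare}), as the 2-category of saturated sheaves of categories on a scheme does. Theorem A of \cite{MGS} would give agreement for all $\cX$, but that theorem needs some such hypothesis (Example~\ref{counter}). Our universal property holds for both definitions.

\begin{definition}\label{invariant}
An exact functor is a \emph{motivic equivalence} if it is bijective on $\K_0$ and its idempotent completion is inverted by every finitary localizing invariant. A morphism $f\colon\cX\to\cY$ in $\St_2$ is a \emph{motivic Morita equivalence} if the following conditions hold.
\begin{enumerate}
\item Each functor $\hom_\cX(A,A')\to\hom_\cY(fA,fA')$ is a motivic equivalence.
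\item For each $B\in\cY$ there are $A\in\cX$ and 1-morphisms $B\xrightarrow{s}fA\xrightarrow{r}B$ with $[rs]=[\id_B]$ in $\K_0(\hom_\cY(B,B))$.
\end{enumerate}
A \emph{motivic invariant} is a functor from $\St_2$ to a stable category that preserves finite products and inverts motivic Morita equivalences.
\end{definition}

Iterated $\THH$ and iterated $\mathsf{TC}$ are examples (Lemma~\ref{iterated}). We do not require motivic invariants to preserve filtered colimits. Those that do are 2-additive (Proposition~\ref{split}).

Let $\cM$ be the category of localizing motives marked with a subgroup of their $\K_0$ (Definition~\ref{marked}). The marking serves only to accommodate hom-categories that are not idempotent-complete. Let $\cH$ be the category of small $\cM$-enriched categories that have finite sums and are idempotent-complete.

\begin{mainthm}[\S\ref{proofA}]\label{A}
Taking motives of hom-categories and then splitting idempotents defines a symmetric monoidal functor $\Phi\colon\St_2\to\cH$, which exhibits $\cH$ as the localization of $\St_2$ at the motivic Morita equivalences.
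\end{mainthm}

In particular the localization is closed symmetric monoidal. We write $\RFun(\cX,\cY)$ for its internal hom, in analogy with To\"en's derived Morita theory \cite{Toen}. It is a stable 2-category, well defined up to motivic Morita equivalence, and $\RFun(\one,\cY)$ may be taken to be $\cY$.

\begin{mainthm}[\S\ref{proofB}]\label{B}
The functor $\Kt$ is a motivic invariant. Let $\cX,\cY\in\St_2$ be arbitrary.
\begin{enumerate}
\item For every motivic invariant $F\colon\St_2\to\Sp$, evaluation at the class of $\id_\cX$ is an equivalence
\[
\hom\big(\Kt(\Funex(\cX,-)),F\big)\simeq F(\cX).
\]
In particular $\hom(\Kt,F)\simeq F(\one)$. The same holds with $\Km$ in place of $\Kt$.
\item $\Kt$ is the initial lax symmetric monoidal motivic invariant with values in $\Sp$.
\item There is a universal motivic invariant $\cL_2^\loc\colon\St_2\to\Mot_2^\loc$, and
\[
\hom_{\Mot_2^\loc}(\cL_2^\loc\cX,\cL_2^\loc\cY)\simeq\Kt(\RFun(\cX,\cY)).
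\]
In particular $\hom(\cL_2^\loc\one,\cL_2^\loc\cY)\simeq\Kt(\cY)$.
\end{enumerate}
\end{mainthm}

It follows that secondary Dennis traces are classified up to homotopy by $\mathbb Z$, and that the multiplicative one is unique and respects every multiplicative symmetry of its target (Corollary~\ref{trace}). These statements categorify results of Blumberg--Gepner--Tabuada \cite{BGT13,BGT14}.

Our last result shows that 2-additivity cannot replace motivic invariance. It answers the question of \cite[Remark 3.4.5]{MGS} in the negative.

\begin{mainthm}[\S\ref{proofC}]\label{C}
There are a compact stable 2-category $\cY$ and an object $y\in\cY$ whose class vanishes in $\pi_0\Kt(\cY)$ and in $\pi_0\Km(\cY)$, but not in $\pi_0\hom_{\Mot_2'}(\cL_2'\one,\cL_2'\cY)$. Moreover, there is a 2-additive invariant under $\Sigma^\infty_+\iota_0$ that receives no map under $\Sigma^\infty_+\iota_0$ from $\Kt$ or from $\Km$.
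\end{mainthm}

\subsection{Questions and further directions}

We record what is not proved here.

First, Theorems~\ref{B} and~\ref{C} leave an intermediate case open. We do not know whether Theorem~\ref{B}(1) survives when ``localizing'' is replaced by ``additive'' in Definition~\ref{invariant}. Our proof realizes arbitrary maps of motives by exact functors, and we have no additive substitute for this. Accordingly, we do not give a universal property for $\Mot_2$ itself, and Theorem~\ref{B}(3) involves the derived functor 2-category where Theorem~\ref{mgs} involves the strict one.

Second, we make no claim about stable $n$-categories for $n\geq3$. The key Lemma~\ref{cell} uses that free associative algebras involve no homotopy orbits, which is false for free $\mathbb E_2$-algebras. The work of Hilman--Ramzi \cite{HR} on motives of such orbits should be relevant.

Third, we do not construct the secondary cyclotomic structure proposed in \cite{MGS}. We show only that the trace respects any multiplicative symmetries of its target that one can construct.

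\subsection{Outline}

In \S\ref{s1} we introduce marked motives and prove Theorem~\ref{A}. In \S\ref{s2} we prove Theorem~\ref{B} and discuss traces. In \S\ref{s3} we study 2-additivity and prove Theorem~\ref{C}. Appendix~\ref{app}, which is independent of the rest, proves the general rectification theorem behind Theorem~\ref{A}.

\subsection{Notation and conventions}

We write $\St$ for the category of small stable categories and exact functors, and $\Cat(\cV)$ for the category of small $\cV$-enriched categories \cite{GH}. Change of enrichment along $G$ is written $G_*$. By \cite[Lemma 1.1.5]{MGS}, $\St_2$ is a symmetric monoidal reflective subcategory of $\Cat(\St)$. It is semiadditive and compactly generated, its unit $\one$ is compact, and its internal hom is $\Funex$. We regard $\St$ and $\St_2$ as 1-categories, and we cite \cite{MGS} by its arXiv numbering.

We write $\Map$ for mapping spaces, $\hom$ for mapping spectra and enriched homs, and $\iota_0,\iota_1$ for underlying spaces and categories. \emph{Finitary} means preserving filtered colimits. A functor is a \emph{localization} if it is the Dwyer--Kan localization at the morphisms that it inverts. Presheaves on large categories are formed in the next universe.

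\section{From stable 2-categories to motivic categories}\label{s1}

We recall localization sequences in \S\ref{recall}, introduce marked motives in \S\ref{markedsec}, and prove Theorem~\ref{A} in \S\ref{proofA}.

\subsection{Localization sequences}\label{recall}

The definitions in this subsection are those of \cite{MGS}.

\begin{definition}\label{locseq}
A \emph{1-localization sequence} in a stable 2-category is a diagram $A\xrightarrow{i}B\xrightarrow{L}C$ with adjunctions $i\dashv R$ and $L\dashv j$ such that the maps $\id\to Ri$ and $Lj\to\id$ are equivalences, $Li\simeq0$ (equivalently $Rj\simeq0$), and $iR\to\id_B\to jL$ is a cofiber sequence.

A \emph{2-localization sequence} $\cX\to\cY\to\cZ$ of stable 2-categories is defined in the same way, except that $iR\to\id_\cY\to jL$ must be a 1-localization sequence in $\Funex(\cY,\cY)$. A \emph{2-additive invariant} is a finitary functor from $\St_2$ to a presentable stable category that preserves zero objects and takes 2-localization sequences to cofiber sequences.
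\end{definition}

\begin{observation}\label{retract}
In a 1-localization sequence, the composite $B\xrightarrow{(R,L)}A\oplus C\xrightarrow{(i,j)}B$ is $iR\oplus jL$. This has the same class in $\K_0$ as $\id_B$.
\end{observation}

\begin{definition}
For $\cX\in\St_2$, let $\Mot(\cX)\subseteq\Fun(\iota_1\cX^\op,\Sp)$ consist of the presheaves that preserve zero objects and take 1-localization sequences to fiber sequences. Let $\cL_\cX B$ be the reflection of $\Sigma^\infty_+\iota_0\hom_\cX(-,B)$ into $\Mot(\cX)$. Then $\Km(\cX):=\K(\Mot(\cX)^\omega)$.
\end{definition}

\subsection{Marked motives}\label{markedsec}

Let $U_\loc\colon\St^\idem\to\Mot_\loc$ be the universal finitary localizing invariant. It is symmetric monoidal, the unit $\one$ of its target is compact, and $\hom(\one,U_\loc\cC)$ is the nonconnective K-theory of $\cC$ \cite{BGT13,BGT14}. We use the following result.

\begin{theorem}[{\cite[Theorem 1.5, Remark 2.3, Proposition 2.8]{RSW}}]\label{rsw}
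The functor $U_\loc$ is a localization. In $\St^\idem$, fully faithful functors are stable under cobase change, and every morphism is a fully faithful functor followed by a motivic equivalence. Every morphism $U_\loc\cC\to U_\loc\cD$ is represented by a cospan $\cC\to\cE\leftarrow\cD$ whose second leg is a motivic equivalence.
\end{theorem}

We also use Thomason's theorem \cite{Tho}. For $\cE\in\St^\idem$, the dense stable subcategories of $\cE$ are exactly the subcategories $\cE_H=\{x:[x]\in H\}$ for subgroups $H\subseteq\K_0(\cE)$, and $\K_0(\cE_H)=H$.

\begin{definition}\label{marked}
A \emph{marked motive} is a pair $(M,H)$, where $M\in\Mot_\loc$ and $H\subseteq\pi_0\hom(\one,M)$ is a subgroup. The space of maps $(M,H)\to(M',H')$ consists of those components of $\Map(M,M')$ that carry $H$ into $H'$. The tensor product is $M\otimes M'$, marked with the subgroup generated by the products $h\otimes h'$, and the unit is $\one$ marked with $\K_0(\mathbb S)=\mathbb Z$. We write $\cM$ for the resulting symmetric monoidal category. Formally, it is pulled back from the analogous construction on the homotopy category of $\Mot_\loc$.
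\end{definition}

\begin{observation}
A colimit in $\cM$ is the colimit in $\Mot_\loc$, marked with the subgroup generated by the images of the markings. Hence $\cM$ is cocomplete and additive, and $\otimes$ preserves colimits in each variable. Every $(M,H)$ is a pushout of $(M,0)\leftarrow\bigoplus_H(\one,0)\to\bigoplus_H(\one,\mathbb Z)$. So for large $\kappa$, the category $\cM$ is generated under colimits by the $\kappa$-compact objects $(\one,\mathbb Z)$ and $(M,0)$ with $M$ $\kappa$-compact. Thus $\cM$ is presentably symmetric monoidal.
\end{observation}

\begin{observation}\label{U}
Define
\[
U\colon\St\longrightarrow\cM,\qquad \cC\longmapsto\big(U_\loc(\cC^\idem),\K_0(\cC)\big).
\]
This functor inverts precisely the motivic equivalences, and by the cofinality theorem $\Map_\cM(\one,U\cC)\simeq\Omega^\infty\K(\cC)$. A tensor product in $\St$ is generated as a stable category by the objects $c\otimes d$, and a colimit is generated by the images of its terms. The same then holds for $\K_0$. So $U$ is symmetric monoidal, and it preserves every colimit that $U_\loc((-)^\idem)$ preserves.
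\end{observation}

\begin{lemma}\label{axioms}
With the fully faithful functors as cofibrations, $U\colon\St\to\cM$ satisfies conditions {\rm(C1)--(C4)} of Local Assumption~\ref{ass}.
\end{lemma}

\begin{proof}
(C1) Idempotent completion is symmetric monoidal, preserves colimits, and preserves and reflects full faithfulness. So stability under cobase change follows from Theorem~\ref{rsw}. Stability under coproducts holds because these are filtered colimits of finite products.

For pushout-products we pass to ind-completions. Let $f\colon\cA\to\cB$ and $g\colon\cC\to\cD$ be ind-completions of fully faithful functors. Their right adjoints $f^R,g^R$ preserve colimits. We use the same letters for these functors tensored with identities, so that each of $f,f^R$ commutes with each of $g,g^R$. The pushout of $\cA\otimes\cD\leftarrow\cA\otimes\cC\to\cB\otimes\cC$ is the pullback along the right adjoints. Its objects are triples $(x,y,z)$ with $x\in\cA\otimes\cD$, $y\in\cB\otimes\cC$ and $g^Rx\simeq z\simeq f^Ry$. The pushout-product $h$ is given by $h(x,y,z)=fx\amalg_{fgz}gy$, and its right adjoint has components $f^R$ and $g^R$. Now
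\[
f^Rh(x,y,z)\simeq x\amalg_{gz}gz\simeq x,
\]
and likewise $g^Rh(x,y,z)\simeq y$. So the unit is an equivalence and $h$ is fully faithful.

(C2) The functor $U_\loc$ preserves finite sums and filtered colimits. In a pushout square along a fully faithful functor, two parallel sides are fully faithful and have the same cofiber, so $U_\loc$ preserves the square. Now apply Observation~\ref{U}.

(C3) Given $\cC\to\cD$, use Theorem~\ref{rsw} to factor its idempotent completion as $\cC^\idem\to\cE\to\cD^\idem$. Let $H\subseteq\K_0(\cE)\cong\K_0(\cD^\idem)$ correspond to $\K_0(\cD)$. Then $\cC\to\cE_H\to\cD$ is the required factorization.

(C4) Given $U\cC\to(M,H)$, Theorem~\ref{rsw} provides a functor $\cC^\idem\to\cE$ whose motive is the underlying map to $M$. After factoring, we may take it to be fully faithful. It restricts to $\cC\to\cE_H$, which realizes the given map.
\end{proof}

\subsection{Motivic categories}\label{proofA}

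We now describe the target of $\Phi$ and prove Theorem~\ref{A}.

\begin{definition}
Let $\cH\subseteq\Cat(\cM)$ be the full subcategory of $\cM$-categories whose underlying categories have finite sums and are idempotent-complete. An $\cM$-functor is \emph{dense} if, in the homotopy category of its target, every identity morphism is a finite sum of morphisms that factor through objects in its image.
\end{definition}

\begin{observation}\label{H}
By Observation~\ref{absolute}, $\cH$ is reflective, and the reflection $\cY^\natural$ of $\cY$ consists of the retracts of finite sums of representable presheaves. So $(-)^\natural$ inverts precisely the functors that are fully faithful and dense. We draw three conclusions.
\begin{enumerate}
\item Such functors are stable under tensoring with any $\cM$-category. So $(-)^\natural$ is a symmetric monoidal localization, and $\cH$ is closed because $\Cat(\cM)$ is.
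\item For $\cY,\cZ\in\cH$, the functor $\cY\amalg\cZ\to\cY\times\cZ$ given by $y\mapsto(y,0)$ and $z\mapsto(0,z)$ is fully faithful and dense. So is the functor from the empty $\cM$-category to the terminal one. Hence $\cH$ is semiadditive, and the codiagonal of $\cY$ is the direct sum functor.
\item Consequently $\Map_\cH(\one,\cY)\simeq(\iota_0\cY,\oplus)$ as commutative monoids.
\end{enumerate}
\end{observation}

\begin{proof}[Proof of Theorem~\ref{A}]
Put $\Phi(\cX):=(U_*\cX)^\natural$ for $\cX\in\Cat(\St)$. This functor is symmetric monoidal. By Lemma~\ref{axioms}, Theorem~\ref{rectification} and Observation~\ref{reflect}, it is a localization $\Cat(\St)\to\cH$.

The reflection $\Cat(\St)\to\St_2$ adjoins finite sums, so $\Phi$ inverts its unit. Hence $\Phi$ factors as this symmetric monoidal reflection followed by $\Phi|_{\St_2}$. Since both the first factor and the composite are localizations, so is $\Phi|_{\St_2}$.

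Finally, $\Phi$ inverts a morphism $f$ of $\St_2$ if and only if $U_*f$ is fully faithful and dense. Full faithfulness is condition (1) of Definition~\ref{invariant}. The hom-sets in the homotopy category of $U_*\cY$ are the groups $\K_0(\hom_\cY(B,B'))$, and each of their elements is the class of a 1-morphism. As $\cX$ has finite sums, density is condition (2).
\end{proof}

\begin{observation}\label{descend}
The functor $\Phi\colon\St_2\to\cH$ preserves finite products. Indeed $U$ does, and $\cY\times\cZ\to\cY^\natural\times\cZ^\natural$ is fully faithful and dense whenever $\cY$ and $\cZ$ have zero objects. Since $\Phi$ is also essentially surjective, Theorem~\ref{A} identifies motivic invariants with finite-product-preserving functors on $\cH$. This identification is fully faithful on natural transformations.
\end{observation}

\begin{remark}
The proof of Lemma~\ref{axioms} applies equally to $U_\loc$. So Theorem~\ref{rectification} also shows that $\Alg(\St^\idem)\to\Alg(\Mot_\loc)$ is a localization. In particular, every associative algebra in localizing motives is the motive of a stably monoidal category.
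\end{remark}

\section{From motivic categories to secondary K-theory}\label{s2}

We express secondary K-theory in terms of $\cH$ in \S\ref{K2}, prove Theorem~\ref{B} in \S\ref{proofB}, and apply it to traces in \S\ref{traces}.

\subsection{Secondary K-theory}\label{K2}

\begin{notation}
Let $\Chow(\cX)$ be the underlying category of $\Phi\cX$. It is the idempotent completion of an additive category with the objects of $\cX$ and with mapping spaces $\Omega^\infty\K(\hom_\cX(A,B))$. The spectral category $\K_*\cX$ is obtained from $U_*\cX$ by applying the lax symmetric monoidal functor $\hom(\one,-)$ from $\cM$ to connective spectra. As its hom-spectra are connective, its category of modules is the category $\Fun^\times(\Chow(\cX)^\op,\Sp)$ of finite-product-preserving presheaves. The compact objects form $\Perf(\K_*\cX)$.
\end{notation}

\begin{lemma}\label{heart}
There is a natural equivalence $\Kt(\cX)\simeq\Map_\cH(\one,\Phi\cX)^\gp$. In particular, $\Kt$ is a motivic invariant.
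\end{lemma}

\begin{proof}
The stable category $\Perf(\K_*\cX)$ has a bounded weight structure with heart $\Chow(\cX)$. For such a category, the natural map from the group completion of the maximal subgroupoid of the heart to K-theory is an equivalence \cite{Fon,HS}. Now use Observations~\ref{H}(3) and~\ref{descend}.
\end{proof}

The rest of this subsection compares $\Kt$ with $\Km$. Let $\St_2^+\subseteq\St_2$ be the full subcategory of those $\cX$ for which the $\St$-enriched presheaf $\Fun([n],\hom_\cX(-,B))$ is representable for all $n$ and $B$.

\begin{proposition}\label{compare}
There is a natural functor $\Mot(\cX)^\omega\to\Perf(\K_*\cX)$ under $\iota_1\cX$, and hence a natural map $\Km\to\Kt$. Both are equivalences for $\cX\in\St_2^+$.
\end{proposition}

\begin{proof}
By Waldhausen's additivity theorem, the functor $\iota_1\cX\to\Fun^\times(\Chow(\cX)^\op,\Sp)$ takes 1-localization sequences to cofiber sequences. It also preserves zero. So it extends to a colimit-preserving functor $\lambda$ on $\Mot(\cX)$. The right adjoint of $\lambda$ is restriction, which is conservative and preserves colimits. Hence $\lambda$ preserves compact objects, and it is an equivalence if the unit is an equivalence on each generator $\cL_\cX B$. This condition says that
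\[
\Sigma^\infty_+\iota_0\hom_\cX(-,B)\longrightarrow\K(\hom_\cX(-,B))
\]
becomes an equivalence after reflection into $\Mot(\cX)$.

For $\cX\in\St_2^+$ we can check this by the argument of \cite{BGT13,HSS,MGS}. Each presheaf $S_n\hom_\cX(-,B)$ is represented by an object $S_nB$, and $B\to S_{\bullet+1}B\to S_\bullet B$ is a simplicial 1-localization sequence in $\cX$. Apply $\cL_\cX$ and take geometric realizations. The middle term vanishes by an extra degeneracy, so $\cL_\cX B\simeq\Omega|\cL_\cX S_\bullet B|$. By iteration, every map in the sequence of presheaves $\Omega^k\Sigma^\infty|\iota_0S^{(k)}_\bullet\hom_\cX(-,B)|$, $k\geq0$, becomes an equivalence in $\Mot(\cX)$. The colimit of this sequence is $\K(\hom_\cX(-,B))$. Its initial term has reflection $\cL_\cX B$, because $\cL_\cX0\simeq0$.
\end{proof}

\begin{lemma}\label{both}
For every motivic invariant $F\colon\St_2\to\Sp$, the map $\hom(\Kt,F)\to\hom(\Km,F)$ is an equivalence.
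\end{lemma}

\begin{proof}
The object $E_n:=\Fun([n],\Sp^\fin)$ of $\St$ is self-dual, and $E_n\otimes\cC\simeq\Fun([n],\cC)$. So by Observation~\ref{absolute}, $\St_2^+$ is reflective in $\St_2$, and the reflection $\cX^+$ is the closure of $\cX$ in its presheaf category under finite sums and tensors with the $E_n$. For any presheaf $P$ there is a 1-localization sequence $P\to E_n\otimes P\to E_{n-1}\otimes P$. By Observation~\ref{retract} and induction, the fully faithful functor $\cX\to\cX^+$ is a motivic Morita equivalence.

Thus $F\simeq F\circ(-)^+$. For any functor $G$, the spectrum $\hom(G,F)$ is therefore the spectrum of maps between the restrictions of $G$ and $F$ to $\St_2^+$. Now apply Proposition~\ref{compare}.
\end{proof}

\subsection{The universal property}\label{proofB}

We need the following standard form of the Yoneda lemma.

\begin{lemma}\label{yoneda}
Let $h$ be an object of a semiadditive category $\cA$, and let $F\colon\cA\to\Sp$ preserve finite products. Then evaluation at $\id_h$ is an equivalence $\hom(\Map_\cA(h,-)^\gp,F)\simeq F(h)$.
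\end{lemma}

\begin{proof}
Finite-product-preserving functors from $\cA$ to spaces lift uniquely to commutative monoids \cite[\S2]{GGN}, and group completion is left adjoint to $\Omega^\infty$. So the space of maps $\Map_\cA(h,-)^\gp\to F$ is the space of maps $\Map_\cA(h,-)\to\Omega^\infty F$ of space-valued functors, which is $\Omega^\infty F(h)$. Apply this to all shifts of $F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
(1) By Observation~\ref{descend} and Lemmas~\ref{heart} and~\ref{yoneda}, we have $\hom(\Kt,F)\simeq F(\one)$. By Lemma~\ref{both}, the same holds for $\Km$. Now let $G$ be either of these two functors. The adjunction $\cX\otimes-\dashv\Funex(\cX,-)$ gives
\[
\hom\big(G(\Funex(\cX,-)),F\big)\simeq\hom\big(G,F(\cX\otimes-)\big).
\]
The functor $F(\cX\otimes-)$ preserves finite products, because $\St_2$ is semiadditive. It inverts motivic Morita equivalences, because $\Phi$ is monoidal. So the right side is $F(\cX\otimes\one)=F(\cX)$.

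(2) As $\Phi$ is a symmetric monoidal localization, lax symmetric monoidal functors on $\St_2$ that invert motivic Morita equivalences are the same as lax symmetric monoidal functors on $\cH$ \cite[\S3]{Hin16}. These are the commutative algebras for Day convolution on $\Fun(\cH,\Sp)$. The tensor product of $\cH$ preserves finite products in each variable, so $\Fun^\times(\cH,\Sp)$ is a symmetric monoidal localization of $\Fun(\cH,\Sp)$. Its unit is the reflection of $\Sigma^\infty_+\Map_\cH(\one,-)$, which is $\Map_\cH(\one,-)^\gp$ by Lemma~\ref{yoneda}. The unit is the initial commutative algebra, and we conclude by Lemma~\ref{heart}.

(3) Working in the next universe, put
\[
\Mot_2^\loc:=\Fun^\times(\cH^\op,\Sp),\qquad\cL_2^\loc\cY:=\Map_\cH(-,\Phi\cY)^\gp.
\]
For any stable category $\cT$ that is cocomplete in that universe, colimit-preserving functors $\Mot_2^\loc\to\cT$ are the same as finite-sum-preserving functors $\cH\to\cT$. By Observation~\ref{descend}, these are the motivic invariants with values in $\cT$. This is the asserted universality. Finally, Lemma~\ref{yoneda} for $\cH^\op$ and Lemma~\ref{heart} give
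\[
\hom(\cL_2^\loc\cX,\cL_2^\loc\cY)\simeq\Map_\cH(\Phi\cX,\Phi\cY)^\gp\simeq\Map_\cH(\one,\Phi\RFun(\cX,\cY))^\gp\simeq\Kt(\RFun(\cX,\cY)).\qedhere
\]
\end{proof}

\begin{remark}
By Lemma~\ref{yoneda}, the motivic invariant $\Kt(\RFun(\cX,-))$ also corepresents evaluation at $\cX$. Comparing with (1), we see that it is the initial motivic invariant under $\Kt(\Funex(\cX,-))$.
\end{remark}

\subsection{Secondary traces}\label{traces}

Motivic invariants arise by iterating invariants of stable categories.

\begin{lemma}\label{iterated}
Let $E\colon\St\to\Sp$ be a lax symmetric monoidal functor that preserves finite products and inverts motivic equivalences. Let $E'\colon\St^\idem\to\Sp$ preserve finite products. Then $\cX\mapsto E'(\Perf(E_*\cX))$ is a motivic invariant.
\end{lemma}

\begin{proof}
By Lemma~\ref{axioms} and Theorem~\ref{rectification}, $U$ is a symmetric monoidal localization. So $E$ factors through $U$ as a lax symmetric monoidal functor. If $f$ is a motivic Morita equivalence, then $U_*f$ is fully faithful and essentially surjective up to retracts. The same is then true of $E_*f$, so $\Perf(E_*f)$ is an equivalence. Both $E_*$ and $\Perf$ preserve finite products of enriched categories with zero objects.
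\end{proof}

The lemma applies to $E=\THH$. It also applies to $E=\mathsf{TC}$, because $\THH$ is a finitary localizing invariant with values in cyclotomic spectra. Write $\THH^{(2)}(\cX):=\THH(\Perf(\THH_*\cX))$, as in \cite[Remark 0.4.1]{MGS}. This functor is lax symmetric monoidal, and $\THH^{(2)}(\one)\simeq\mathbb S$.

\begin{corollary}\label{trace}
We have $\hom(\Kt,\THH^{(2)})\simeq\mathbb S$, and the space of symmetric monoidal transformations $\Kt\to\THH^{(2)}$ is contractible. If a group $G$ in spaces acts on $\THH^{(2)}$ as a lax symmetric monoidal functor, then this transformation has a unique symmetric monoidal lift to $(\THH^{(2)})^{hG}$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{B}, noting that any limit of lax symmetric monoidal motivic invariants is another one.
\end{proof}

\section{2-additive invariants}\label{s3}

We compare motivic invariance with 2-additivity in \S\ref{addsec}, and prove Theorem~\ref{C} in \S\ref{proofC}.

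\subsection{Motivic invariance and 2-additivity}\label{addsec}

\begin{proposition}\label{split}
For every 2-localization sequence $\cX\to\cY\to\cZ$, the functor $i\oplus j\colon\cX\times\cZ\to\cY$ is a motivic Morita equivalence. Hence motivic invariants take 2-localization sequences to split cofiber sequences.
\end{proposition}

\begin{proof}
Let $A\in\cX$ and $C\in\cZ$. By adjunction, $\hom_\cY(iA,jC)\simeq\hom_\cZ(LiA,C)\simeq0$. For the other direction, the counit $\varepsilon\colon iR\to\id_\cY$ has a right adjoint $\rho$ in $\Funex(\cY,\cY)$ with $\rho\varepsilon\simeq\id$. Since $\varepsilon_{iA}$ is an equivalence, so is $\rho_{iA}$. For any $u\colon jC\to iA$, naturality shows that $\rho_{iA}u$ factors through $iRjC\simeq0$, and so $u\simeq0$. Thus $i\oplus j$ is fully faithful. Condition (2) of Definition~\ref{invariant} follows from Observation~\ref{retract}, applied to $iRB\to B\to jLB$.
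\end{proof}

The following invariant is modeled on the Grothendieck ring of Bondal--Larsen--Lunts \cite{BLL}.

\begin{definition}
Let $G_0(\cX)$ be the abelian group generated by the equivalence classes of objects of $\cX$, subject to $[B]=[A]+[C]$ for each 1-localization sequence $A\to B\to C$.
\end{definition}

\begin{lemma}\label{G0}
The Eilenberg--Mac Lane spectrum $HG_0$ is a 2-additive invariant.
\end{lemma}

\begin{proof}
Clearly $G_0(0)=0$. Objects and 1-localization sequences are corepresented by compact objects of $\St_2$ \cite[Lemmas 1.1.5 and 1.2.9]{MGS}, so $G_0$ is finitary. For a 2-localization sequence, the map $(i,j)\colon G_0(\cX)\oplus G_0(\cZ)\to G_0(\cY)$ has the left inverse $(R,L)$. It is surjective because $[B]=[iRB]+[jLB]$.
\end{proof}

\subsection{Matrix 2-categories}\label{proofC}

Let $\cA$ be the category of complexes of rational vector spaces whose total homology is either of finite dimension or of at most countable dimension; we use both choices. Let $\Mat(\cA)$ be the stable 2-category obtained by adjoining finite sums to the one-object 2-category with endomorphisms $\cA$. Its objects are the natural numbers, and its 1-morphisms are matrices over $\cA$. Distinct numbers are inequivalent objects, since $\hom(1,n)=\cA^n$ has exactly $n$ indecomposable objects up to shift.

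\begin{lemma}\label{matrix}
For every 1-localization sequence $a\to b\to c$ in $\Mat(\cA)$, the 1-morphism $(R,L)\colon b\to a\oplus c$ is an equivalence.
\end{lemma}

\begin{proof}
Applying $\hom(1,-)$ gives a 1-localization sequence $\cA^a\to\cA^b\to\cA^c$ of $\cA$-linear functors. The images of $i$ and $j$ are the kernels of $L$ and $R$, so they are closed under retracts and under the action of $\cA$. Every nonzero object of $\cA$ has a shift of $\mathbb Q$ as a retract. Hence these images are coordinate subcategories $\cA^I$ and $\cA^J$. They intersect in zero and generate $\cA^b$ under extensions, so $I$ and $J$ partition the coordinates. Thus $(R,L)$ is an equivalence on $\hom(1,-)$, and therefore on every $\hom(n,-)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Take the countable-dimensional choice of $\cA$. By Lemma~\ref{matrix}, the rule $n\mapsto n$ defines a homomorphism $G_0(\Mat(\cA))\to\mathbb Z$. The endomorphism $\sigma=\mathbb Q^{\oplus\mathbb N}$ of the object $1$ satisfies $\id\oplus\sigma\simeq\sigma$. Write $\Mat(\cA)$ as a filtered colimit of compact stable 2-categories. The object $1$, the endomorphism $\sigma$ and this equivalence all lift to some compact stage $\cY$. Call the lifted object $y$.

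The functors from $\iota_1\cY$ to $\Chow(\cY)$ and to $\Mot(\cY)$ preserve finite sums, and their targets are additive. In both targets, the relation $\id+\sigma=\sigma$ forces the image of $y$ to be zero. So the class of $y$ vanishes in $\pi_0\Kt(\cY)$ and in $\pi_0\Km(\cY)$.

On the other hand, $[y]\neq0$ in $G_0(\cY)$, because it maps to $1\in\mathbb Z$. So neither version of secondary K-theory maps to $HG_0$ under $\Sigma^\infty_+\iota_0$. By Lemma~\ref{G0}, $HG_0$ factors through $\cL_2'$ by an exact functor. The morphism $y\colon\one\to\cY$ induces a nonzero map on $G_0$, so $\cL_2'(y)$ is not null.
\end{proof}

\begin{example}\label{counter}
Theorem A of \cite{MGS} asserts that $\hom(\cL_\cX A,\cL_\cX B)\simeq\K(\hom_\cX(A,B))$ for every $\cX\in\St_2$. This fails for $\cX=\Mat(\cA)$ with the finite-dimensional choice of $\cA$. Write $\K_0^\oplus$ for the direct-sum Grothendieck group. By Lemma~\ref{matrix}, the presheaf $P=H\K_0^\oplus(\hom_\cX(-,1))$ lies in $\Mot(\cX)$. Acting on $[\id]\in\pi_0P(1)$ gives a surjection
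\[
\pi_0\hom(\cL_\cX1,\cL_\cX1)\longrightarrow\K_0^\oplus(\cA)\cong\mathbb Z[q^{\pm1}],
\]
whereas $\K_0(\cA)\cong\mathbb Z$. The proof in \cite{MGS} treats the presheaves $S_n\hom_\cX(-,B)$ as though they were representable. It is valid on $\St_2^+$, as Proposition~\ref{compare} records.
\end{example}

\appendix

\section{Some enriched category theory}\label{app}

We recall two general tools in \S\ref{tools}, study cell attachments of algebras in \S\ref{cells}, and prove the rectification theorem in \S\ref{rect}.

\subsection{Absolute colimits and approximation}\label{tools}

\begin{observation}\label{absolute}
Let $\cV$ be presentably symmetric monoidal and semiadditive. Finite sums, splittings of idempotents, and tensors with dualizable objects of $\cV$ are preserved by all $\cV$-functors. For any set of these operations, the $\cV$-categories admitting them form a reflective full subcategory of $\Cat(\cV)$. The reflection of $\cY$ is the closure of the representable presheaves under the chosen operations, and in particular the unit is fully faithful. This is the case of absolute weights in \cite{Hei}; it also follows from the description of enriched categories by their presheaf categories in \cite{RZ}.
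\end{observation}

\begin{definition}\label{approximating}
Let $\Psi\colon\cA\to\cB$ be a functor between finitely cocomplete categories that preserves the initial object. A morphism of $\cA$ is \emph{flat} if $\Psi$ preserves every pushout along it. We call $\Psi$ \emph{approximating} if the following conditions hold.
\begin{itemize}
\item[(a)] Every morphism of $\cA$ is a flat morphism followed by a morphism that $\Psi$ inverts.
\item[(b)] Every morphism $\Psi A\to B$ is equivalent under $\Psi A$ to the image of a flat morphism $A\to A'$.
\end{itemize}
\end{definition}

\begin{theorem}[Cisinski]\label{cisinski}
An approximating functor is a localization.
\end{theorem}

\begin{proof}
By the pasting law, flat morphisms are closed under composition and cobase change. If $\Psi$ inverts a flat morphism, then it inverts each of its cobase changes. Together with (a), this makes $\cA$ a category with weak equivalences and cofibrations in the sense dual to \cite[Definition 7.4.12]{Cis}. Give $\cB$ the trivial such structure. Then $\Psi$ is right exact and reflects weak equivalences, and (b) is the remaining approximation axiom. By the dual of \cite[7.6.15]{Cis}, a right exact functor with these properties induces an equivalence on localizations.
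\end{proof}

\begin{observation}\label{reflect}
If $\Psi$ is approximating and $L$ is the reflection onto a reflective subcategory of $\cB$, then $L\Psi$ is approximating. Indeed, $\Psi$-flat morphisms are $L\Psi$-flat, and for $B$ in the subcategory a morphism $L\Psi A\to B$ is the same as a morphism $\Psi A\to B$.
\end{observation}

\subsection{Cell attachments}\label{cells}

\begin{localass}\label{ass}
For the rest of this appendix, $U\colon\cV\to\cN$ is a monoidal functor between presentably monoidal categories, and $\cV$ has a class of \emph{cofibrations} satisfying the following conditions.
\begin{itemize}
\item[(C1)] Equivalences and maps out of the initial object are cofibrations. Cofibrations are closed under coproducts, cobase change and pushout-products.
\item[(C2)] $U$ preserves coproducts, sequential colimits, and pushouts along cofibrations.
\item[(C3)] Every morphism of $\cV$ is a cofibration followed by a morphism that $U$ inverts.
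\item[(C4)] Every morphism $UC\to N$ is equivalent under $UC$ to the image of a cofibration $C\to D$.
\end{itemize}
\end{localass}

By (C1), tensoring a cofibration with an object on either side gives a cofibration. Let $\mathbb I$ be the category of the ordered sets $\{1,\dots,n\}$, $n\geq0$, and order-preserving injections.

\begin{lemma}\label{reedy}
Let $G\colon\mathbb I\to\cV$ be a functor whose latching maps $\colim_{S\subsetneq\{1,\dots,n\}}G(S)\to G(\{1,\dots,n\})$ are cofibrations. Then $U$ preserves the colimit of $G$.
\end{lemma}

\begin{proof}
First consider a diagram on a finite direct category $J$ whose latching maps are cofibrations. If $j\in J$ has maximal degree, then the colimit over $J$ is obtained from the colimit over $J\smallsetminus\{j\}$ by a pushout along the latching map at $j$. The diagram on the latching category of $j$ again has cofibrations as latching maps, and it has smaller maximal degree. By (C2) and induction, first on the maximal degree and then on the number of objects of that degree, $U$ preserves the colimit over $J$. The colimit over $\mathbb I$ is the sequential colimit of the colimits over the finite direct categories $\mathbb I_{\leq n}$.
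\end{proof}

\begin{notation}
Write $T$ for the free associative algebra functor. Given $A\in\Alg(\cV)$, a morphism $f\colon C\to D$ in $\cV$ and a morphism $C\to A$, put $A[D]:=A\amalg_{TC}TD$. When $f$ is a cofibration, we call $A\to A[D]$ a \emph{cell attachment}.
\end{notation}

\begin{lemma}\label{cell}
For every cell attachment, the canonical map $(UA)[UD]\to U(A[D])$ is an equivalence.
\end{lemma}

\begin{proof}
Algebras under $A$ are the same as algebras in the presentably monoidal category of $A$-bimodules \cite[Corollary 3.4.1.7 and Theorem 4.4.1.28]{HA}. Form the pushout of bimodules
\[
E:=A\amalg_{A\otimes C\otimes A}(A\otimes D\otimes A),
\]
with its point $e\colon A\to E$. Comparing universal properties shows that $A[D]$ is the free algebra on the pointed bimodule $E$. The free algebra on a pointed object is the James construction; this is the colimit formula of \cite[\S3.1.3]{HA} for $\mathbb E_0\to\mathbb E_1$. Thus $A[D]\simeq\colim_{\mathbb I}E^{\otimes_An}$.

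By (C2), $UE$ is the pointed $UA$-bimodule obtained in the same way from $Uf$ and $UC\to UA$. The map in the statement is therefore the composite
\[
\colim_{\mathbb I}\,(UE)^{\otimes_{UA}n}\longrightarrow\colim_{\mathbb I}\,U(E^{\otimes_An})\longrightarrow U\big(\colim_{\mathbb I}E^{\otimes_An}\big).
\]
We show that both maps are equivalences.

For any bimodule $P$, the object $P\otimes_AE$ is the pushout of $P\leftarrow P\otimes C\otimes A\to P\otimes D\otimes A$. The right-hand map is a cofibration, so $U$ preserves this pushout. Hence $UP\otimes_{UA}UE\to U(P\otimes_AE)$ is an equivalence. By induction on $n$, the first map is an equivalence.

The $n$th latching map of the diagram $E^{\otimes_A\bullet}$ is the $n$-fold pushout-product of $e$ with respect to $\otimes_A$. Since $e$ is a cobase change of $A\otimes f\otimes A$, this latching map is a cobase change of the $n$-fold pushout-product of $A\otimes f\otimes A$ over $A$. The underlying morphism of the latter is
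\[
\big((A\otimes f)\,\square\cdots\square\,(A\otimes f)\big)\otimes A,
\]
where $\square$ is the pushout-product in $\cV$. This is a cofibration by (C1). So the second map is an equivalence by Lemma~\ref{reedy}.
\end{proof}

\begin{lemma}\label{tower}
Let $A\in\Alg(\cV)$.
\begin{itemize}
\item[(a)] Every algebra map $A\to B$ factors as a countable composite of cell attachments $A\to A_\infty$, followed by a map that $U$ inverts.
\item[(b)] Every algebra map $UA\to R$ is equivalent under $UA$ to the image of a countable composite of cell attachments $A\to A_\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (b). Put $A_0=A$, and suppose that we have an algebra map $UA_n\to R$. By (C4), there are a cofibration $A_n\to D_n$ in $\cV$ and an equivalence $UD_n\simeq R$ under $UA_n$. Put $A_{n+1}:=A_n[D_n]$, attached along the identity of $A_n$. By Lemma~\ref{cell}, the chosen equivalence extends $UA_n\to R$ to an algebra map $UA_{n+1}\to R$.

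Let $A_\infty:=\colim_nA_n$. Sequential colimits of algebras are computed on underlying objects, so $UA_\infty\simeq\colim_nUA_n$ maps to $R$. In $\cN_{/R}$, the sequence $UA_n$ is interleaved with the $UD_n$:
\[
UA_0\to UD_0\to UA_1\to UD_1\to\cdots.
\]
Each $UD_n\to R$ is an equivalence, and hence so is $UA_\infty\to R$.

For (a), use (C3) to factor each $A_n\to B$ as $A_n\to D_n\to B$, and argue in the same way.
\end{proof}

\subsection{Rectification}\label{rect}

\begin{theorem}\label{rectification}
Under Local Assumption~\ref{ass}, the functors
\[
\cV\to\cN,\qquad\Alg(\cV)\to\Alg(\cN),\qquad U_*\colon\Cat(\cV)\to\Cat(\cN)
\]
are approximating. In particular, they are localizations.
\end{theorem}

\begin{proof}
For the first functor this is (C2)--(C4). For the second, a cobase change of $A\to A[D]$ has the form $A'\to A'[D]$, so cell attachments are flat by Lemma~\ref{cell}. Their countable composites are flat because $U$ preserves sequential colimits of algebras. Now apply Lemma~\ref{tower}. We treat the third functor in three steps.

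\emph{Step 1: fixing the objects.} For a set $S$, let $\cV_S$ be the category of $S\times S$ matrices over $\cV$ under matrix multiplication. The functor $\cV_S\to\cN_S$ is monoidal, because $U$ preserves coproducts. It satisfies (C1)--(C4) for the entrywise cofibrations, since the entries of a pushout-product of matrices are coproducts of pushout-products.

Algebras in $\cV_S$ are the categorical algebras of \cite{GH} with set of objects $S$ \cite{Hin20,Mac}. Write $c_SA\in\Cat(\cV)$ for the completion of such an algebra. A functor $c_SA\to\cY$ consists of a family of objects $S\to\cY$ and an algebra map $A\to\cY|_S$, where $\cY|_S$ is the matrix of hom-objects of the family. So $c_S$ is a left adjoint when regarded as a functor to $\cV$-categories with an $S$-indexed family of objects. If the family is essentially surjective, then $c_S(\cY|_S)\simeq\cY$. By the definition of $U_*$, we have $U_*c_S\simeq c_SU$ and $(U_*\cY)|_S\simeq U(\cY|_S)$.

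\emph{Step 2: flat functors.} Suppose given a family $S\to\cX$, a cofibration $C\to D$ in $\cV_S$, and a map $C\to\cX|_S$. Let $\cX[D]$ be the pushout of $\cX\leftarrow c_STC\to c_STD$. It is unchanged if we enlarge $S$ and pad $C$ and $D$ with initial objects. So we may assume that the family is essentially surjective, and then $\cX[D]\simeq c_S((\cX|_S)[D])$. The same description holds over $\cN$. Lemma~\ref{cell} therefore gives $U_*(\cX[D])\simeq(U_*\cX)[UD]$. Every cobase change of $\cX\to\cX[D]$ has the form $\cX'\to\cX'[D]$, so this functor is flat.

A sequence $\cX_0\to\cX_1\to\cdots$ of such functors consists of essentially surjective functors. It is thus obtained by applying $c_S$ to the sequence of algebras $\cX_n|_S$, for any essentially surjective family $S\to\cX_0$. Hence $U_*$ preserves its colimit. The same applies to every cobase change of the sequence, so the countable composite is flat.

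Finally, coproducts of enriched categories are completions of disjoint unions, with initial hom-objects between different summands. So $U_*$ preserves coproducts, including the empty one. In particular, freely adjoining a set of objects to $\cX$ is a flat functor.

\emph{Step 3: approximation.} Let $\cX\to\cY$ be a functor. After freely adjoining objects to $\cX$, we may assume that it is essentially surjective. Choose an essentially surjective family $S\to\cX$. Apply Lemma~\ref{tower}(a) to $\cX|_S\to\cY|_S$, and then apply $c_S$. By Step 2, this gives the factorization required in Definition~\ref{approximating}(a).

Likewise, given $U_*\cX\to\cZ$, we may freely adjoin objects to $\cX$ so that this functor is essentially surjective. Apply Lemma~\ref{tower}(b) to $U(\cX|_S)\to\cZ|_S$, and then apply $c_S$. We obtain a flat functor $\cX\to\cX'$ with $U_*\cX'\simeq\cZ$ under $U_*\cX$. This is condition (b). The last assertion follows from Theorem~\ref{cisinski}.
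\end{proof}

\end{document}
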